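\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\B{{\mathbb B}}
\def\G{{\mathcal G}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Recurrent solutions under degenerate noise]
{Unique recurrent solutions for stochastic reaction diffusion equations: a necessary and sufficient condition on the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which additive noises give the stochastic Allen--Cahn equation a unique recurrent solution when its drift is not monotone. The noise is required to act at almost every point of the domain, except on an interval, where its support is arbitrary. First, we prove that if the noise has no odd symmetry, then all solutions approach one another exponentially fast, uniformly in the initial data, for every bounded time dependent linear coefficient. Second, we deduce that there is exactly one solution on the whole time axis, and that it is stationary, periodic, almost periodic or almost automorphic in distribution together with the coefficients. Third, we show that every odd symmetry destroys uniqueness for suitable constant coefficients. On $(0,\pi)$ the condition says that the forced frequencies have greatest common divisor one. In particular, one Brownian motion with any nonzero smooth profile supported in half of the interval is enough.
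\end{abstract}

\maketitle

\section{Introduction}

A basic problem for an equation with recurrent coefficients is to find a solution which recurs in the same way and attracts all the others. For stochastic equations, early answers were given by Khasminskii \cite{Kh} in finite dimensions and by Da Prato and Tudor \cite{DT} for semilinear equations in Hilbert spaces. Cheng and Liu \cite{CL} treated the problem in the variational framework. They proved that a strictly monotone equation has a unique $L^2$-bounded solution, which is globally stable and inherits periodicity, almost periodicity and almost automorphy in distribution. Further classes of recurrence are covered in \cite{CL2}.

The first application in \cite{CL} is a reaction diffusion equation of the type
\begin{equation}\label{main}
\d X=\big(\Delta X-aX^{q}+\phi(t)X\big)\d t+\sum_k b_k(t)\sigma_k\,\d\beta_k(t)
\end{equation}
on a bounded domain $D\subset\R^d$ with Dirichlet boundary conditions. Here $a>0$, the $\beta_k$ are independent two-sided Brownian motions, and we call the functions $\sigma_k$ on $D$ the profiles of the noise. In this paper $q\ge3$ is an odd integer, so $q=3$ gives the Allen--Cahn or Chafee--Infante equation. Strict monotonicity is obtained in \cite{CL} from the assumption $\sup|\phi|<\lambda_1$, where $\lambda_1$ is the first eigenvalue of $-\Delta$. In that regime stability owes nothing to the noise. For a constant $\phi>\lambda_1$ the deterministic equation has several equilibria, and only the noise can restore uniqueness.

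It is known that some noises do so. Crauel and Flandoli \cite{CF} discovered the effect for the scalar equation. For the Chafee--Infante equation with sufficiently rich noise it was proved by Caraballo, Crauel, Langa and Robinson \cite{CCLR}. Chueshov and Scheutzow \cite{CS} and Flandoli, Gess and Scheutzow \cite{FGS} derived synchronization of order-preserving systems from mixing. For degenerate noise the closest results are the following two. Hairer and Mattingly \cite[Section 8]{HM} obtained unique ergodicity in one dimension under a H\"ormander type condition, which asks that products of the profiles span a dense subspace. Butkovsky and Scheutzow \cite{BS} asked how few Brownian motions suffice, and proved exponential synchronization on the torus when some combination of the profiles is strictly positive. More recently, Liu, Xiang and Zhang \cite{LXZ} proved exponential mixing for the Allen--Cahn equation with localized white noise, and Liu, Lu, Shi and Wang \cite{LLSW} gave mixing criteria for time dependent equations with degenerate noise.

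These works give sufficient conditions. We ask instead: exactly which noises give \eqref{main} a unique, globally stable recurrent solution for all values of the coefficients? As far as we know, this has been open even for one Brownian motion on an interval with constant coefficients.

Let us describe the answer. Let $E_\sigma$ be the smallest closed subspace of $L^2(D)$ which contains the profiles, is invariant under the heat semigroup, and contains the cube of each of its bounded elements. We say that the noise has an \emph{odd symmetry} if $E_\sigma$ does not contain the first Dirichlet eigenfunction. This happens, for example, when a reflection of $D$ changes the sign of every profile. Suppose that $\sum_k\sigma_k^2>0$ almost everywhere, which is true for every nonzero real analytic noise, or that $d=1$. We prove that the absence of an odd symmetry is necessary and sufficient (Theorem \ref{equiv}).

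More precisely, if there is no odd symmetry, then for every $a>0$ and every bounded $\phi$,
\[
E\sup_{u,v\in L^2(D)}\|X(t,s,u)-X(t,s,v)\|_\infty^2\le C\e^{-\gamma(t-s)},\qquad t\ge s+1,
\]
where $X(\cdot,s,u)$ is the solution starting from $u$ at time $s$. Consequently there is exactly one solution on $\R$, and it has the recurrence of the coefficients. If there is an odd symmetry, then for suitable constant coefficients the invariant measure is not unique. On $D=(0,\pi)$ the absence of an odd symmetry is equivalent to
\[
\gcd\Big\{n\ge1:\ \int_0^\pi\sigma_k(x)\sin nx\,\d x\ne0\ \text{for some }k\Big\}=1 .
\]
We impose no condition on the number, the sign or the strength of the profiles, and for $d=1$ none on their support. For $d\ge2$ some condition on the support is unavoidable: no noise supported in a closed ball inside $D$ gives uniqueness for large constant $\phi$ (Proposition \ref{local}). We do not classify the remaining partially supported noises for $d\ge2$. Our proof uses analyticity, so it does not cover the nonpolynomial powers allowed in \cite{CL}.

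By the splitting argument of Dubins and Freedman \cite{DF}, developed in \cite{BL,BS}, it is enough to find two controls which lead to strictly ordered states. The main idea of this paper concerns the case where no such controls exist. We construct a real analytic, strictly increasing function, which must then vanish on all states reachable from a reference trajectory. Large controls can multiply the state by a factor $r\in[0,1]$ on the region where the noise acts. By analyticity, the function still vanishes after multiplication by $r>1$, although no control can perform this operation. Conjugating by these multiplications separates the Laplacian from the nonlinearity, and this produces the symmetry.

Several tools are borrowed. The use of large controls over short times goes back to Jurdjevic and Kupka \cite{JK} and Agrachev and Sarychev \cite{AS}; see \cite{GHM} for SPDEs. Analytic continuation is classical in finite dimensional control theory \cite{SJ}. Our increasing function is a time dependent version of the principal Koopman eigenfunction of a monotone system \cite{SM}, and its construction is an instance of exponential separation \cite{PT}. In one dimension we also use the sliding method \cite{BN}.

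Section 2 fixes the assumptions and introduces odd symmetries. Section 3 studies the controlled equation and constructs the analytic function. Section 4 proves that ordered controls exist unless the noise has an odd symmetry. Stability and recurrence are deduced in Section 5, necessity is proved in Section 6, and Section 7 contains two applications.

\section{Preliminaries}

Throughout, $D\subset\R^d$ is a bounded connected open set with smooth boundary, $H=L^2(D)$ has inner product $\langle\cdot,\cdot\rangle$, and $L^\infty=L^\infty(D)$. Equations carry zero Dirichlet conditions unless other boundary values are named. We write $P_t=\e^{t\Delta}$. The first two eigenvalues of $-\Delta$ are $\lambda_1<\lambda_2$, and $e_1>0$ is the first eigenfunction, with $\|e_1\|_H=1$. Positive constants $C,c$ may change from line to line, and $A\asymp B$ means $C^{-1}B\le A\le CB$.

\subsection{Recurrence in distribution}

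Let $g$ be a continuous function from $\R$ to a complete metric space. For a real sequence $\alpha=\{\alpha_n\}$ put $T_\alpha g=\lim_n g(\cdot+\alpha_n)$ when the pointwise limit exists. By Bochner's criterion \cite{Bo}, $g$ is \emph{almost periodic} if and only if any two sequences have subsequences $\alpha,\alpha'$ with common indices such that $T_\alpha T_{\alpha'}g=T_{\alpha+\alpha'}g$. It is \emph{almost automorphic} if every sequence has a subsequence $\alpha$ with $T_{-\alpha}T_\alpha g=g$.

As in \cite{CL}, a continuous $H$-valued process $X$ on $\R$ is \emph{$T$-periodic, almost periodic} or \emph{almost automorphic in distribution} if the law of $X(\tau+\cdot)$ on $C(\R,H)$ has this property as a function of $\tau$, for the bounded Lipschitz metric. It is \emph{stationary} if this law does not depend on $\tau$.

\subsection{The equation}

The index $k$ runs through a finite or countable set. The first two conditions below are always in force.
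\begin{enumerate}
\item[(H1)] The functions $\phi,b_k$ are measurable, $|\phi|\le\Lambda$, and $\underline b_k\le|b_k|\le1$ for some constants $\underline b_k>0$.
\item[(H2)] Each $\sigma_k$ belongs to $C^2(\overline D)$ and vanishes on $\partial D$, and $\sum_k\|\sigma_k\|_\infty^2<\infty$.
\item[(H3)] $\sum_k\sigma_k^2>0$ almost everywhere in $D$.
\item[(H3$'$)] $D=(0,\pi)$ and some $\sigma_k$ is not identically zero.
\end{enumerate}
Put $f(t,r)=\phi(t)r-ar^q$.

If $w_t=\Delta w+c(t,x)w$ with $|c|\le K$ and $w(s)\ge0$, then
\begin{equation}\label{lin}
\e^{-K(t-s)}P_{t-s}w(s)\le w(t)\le \e^{K(t-s)}P_{t-s}w(s).
\end{equation}
The upper bound only needs $c\le K$. For complex $w$ and $c$ with $|c|\le K$, it holds with $|w|$ in place of $w$. The Dirichlet heat kernel at time $1$ is comparable to $e_1(x)e_1(y)$ by \cite{DS}, so
\begin{equation}\label{ker}
P_1w\asymp\langle w,e_1\rangle e_1\qquad\text{for }w\ge0 .
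\end{equation}

Let $z_s(t)=\sum_k\int_s^tb_k(r)P_{t-r}\sigma_k\,\d\beta_k(r)$. We have $\|P_t\sigma\|_{C^{1/2}}\le Ct^{-1/4}\|\sigma\|_\infty$ and $\|P_{t+r}\sigma-P_t\sigma\|_\infty\le C(r/t)^{1/4}\|\sigma\|_\infty$. Kolmogorov's criterion therefore gives $\alpha>0$ such that
\begin{equation}\label{conv}
E\|z_s\|^p_{C^\alpha([s,s+T]\times\overline D)}\le C_{p,T}\qquad\text{for all }s\in\R,\ p\ge1,\ T>0 .
\end{equation}
The variational solution of \eqref{main} with $X(s)=u\in H$ is $X(t,s,u)=y(t)+z_s(t)$, where
\begin{equation}\label{path}
y_t=\Delta y+f(t,y+z_s),\qquad y(s)=u .
\end{equation}
Comparison with spatially constant functions gives, for $s\le t'<t$ and all $u$,
\begin{equation}\label{down}
\|y(t)\|_\infty\le C\Big(1+(t-t')^{-1/(q-1)}+\sup_{[t',t]}\|z_s\|_\infty\Big).
\end{equation}
The difference of two solutions solves a linear equation with $c\le\Lambda$. Hence $u\mapsto X(t,s,u)$ preserves the order and is $\e^{\Lambda(t-s)}$-Lipschitz in $H$ and in $L^\infty$.

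\subsection{Odd symmetries}

\begin{definition}\rm
A closed subspace $E\subset H$ is \emph{invariant} if $P_tE\subset E$ for $t>0$ and $v^q\in E$ for all $v\in E\cap L^\infty$. Let $E_\sigma$ be the smallest invariant subspace containing all $\sigma_k$. The noise has an \emph{odd symmetry} if $e_1\notin E_\sigma$.
\end{definition}

By polarization, an invariant subspace $E$ contains all products of $q$ of its bounded elements. So for $v\in E\cap L^\infty$ it contains $v\,p(v^{q-1})$ for every polynomial $p$, and hence $v^3$ by Weierstrass' theorem. Polarizing again, $E$ contains every product of an odd number of its bounded elements. In particular, the definition does not depend on $q$. The next lemma explains the name.

\begin{lemma}\label{sym}
The following statements are equivalent.
\begin{enumerate}
\item The noise has an odd symmetry.
\item $e_1$ is orthogonal to $E_\sigma$.
\item For every $x\in D$ there is $x'\in\overline D$ such that $v(x')=-v(x)$ for all $v\in E_\sigma\cap C(\overline D)$.
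\end{enumerate}
\end{lemma}

\begin{proof}
Since $\e^{\lambda_1t}P_tv\to\langle v,e_1\rangle e_1$ as $t\to\infty$, (1) implies (2). Assume (2) and let $v_1,\dots,v_n\in E_\sigma\cap C(\overline D)$. All moments of odd degree of the image of $e_1\d x$ under $(v_1,\dots,v_n)$ vanish. So this measure is symmetric about the origin, and so is its support, which is the image of $\overline D$. This gives $x'$ for finitely many functions, and compactness of $\overline D$ gives (3). Finally, (3) fails for $v=e_1$, so it implies (1).
\end{proof}

For $D=(0,\pi)$, let $E_\nu$ be the closed span of $\{\sin j\nu x\}_{j\ge1}$. It consists of the functions whose odd $2\pi$-periodic extension has period $2\pi/\nu$, so it is invariant. Under (H3$'$) put
\[
\nu_\sigma=\gcd\{n\ge1:\ \langle\sigma_k,\sin nx\rangle\ne0\text{ for some }k\}.
\]
Then $E_\sigma\subset E_{\nu_\sigma}$, and therefore the noise has an odd symmetry whenever $\nu_\sigma\ge2$.

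\section{The controlled equation}

In this section and the next, $\phi$ is fixed. A \emph{control} is a bounded measurable function $h$ on $\R$ with values in the span of finitely many $\sigma_k$. Let $S^h_{t,s}:H\to H$ be the solution operator of
\[
u_t=\Delta u+f(t,u)+h(t),
\]
and let $S_{t,s}=S^0_{t,s}$. These maps are $\e^{\Lambda(t-s)}$-Lipschitz in $H$ and in $L^\infty$, and $S^h_{t,s}u$ is continuous in $(t,s,u)$. Using \eqref{down}, fix $R$ such that $aR^{q-1}>\Lambda$ and
\[
S_{s+1,s}(H)\subset\B:=\{u\in L^\infty:\|u\|_\infty\le R\}\qquad\text{for all }s .
\]
Then every $S_{t,s}$ maps $\B$ into itself.

Since $f$ is a polynomial in $u$, Picard iteration and Gronwall's lemma show that $S^h_{t,s}$ extends to a bounded holomorphic map on a complex $\delta$-neighbourhood of any bounded subset of $L^\infty$. The radius $\delta$ and the bound depend on $t,s,h$ and the set only through upper bounds for $t-s$, for $h$ and for the set. In particular, $S^h_{t,s}$ is real analytic on $L^\infty$.

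\subsection{Impulses}

For $s<t$, let $\G(s,t)$ be the closure of $\{S^h_{t,s}:h\text{ a control}\}$ under pointwise convergence on $H$. Its elements are $\e^{\Lambda(t-s)}$-Lipschitz in $H$. Hence convergence needs only to be checked on $L^\infty$, it is uniform on compact sets, and $\G(t,r)\circ\G(s,t)\subset\G(s,r)$.

\begin{definition}\rm
A nonexpansive map $J:H\to H$ is an \emph{impulse} if $S_{t,s}J\in\G(s,t)$ for all $s<t$.
\end{definition}

\begin{lemma}\label{calc}
\begin{enumerate}
\item If $J$ is an impulse and $G\in\G(s,t)$, then $GJ\in\G(s,t)$. Compositions and pointwise limits of impulses are impulses.
\item Suppose that for each $s$ there are $\epsilon_n\downarrow0$, $G_n\in\G(s,s+\epsilon_n)$ and impulses $J_n$ with $J_nG_n\to J$ pointwise. Then $J$ is an impulse.
\item Let $V,g\in L^\infty$, $V\ge0$, and suppose that $J_\epsilon u=\e^{-\epsilon V}u+\epsilon g$ is an impulse for all $\epsilon>0$. Then the solution operator of $u_t=\Delta u+f(t,u)-Vu+g$ on $[s,t]$ belongs to $\G(s,t)$.
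\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $S^h_{t,s}J=\lim_{\epsilon\to0}S^h_{t,s+\epsilon}S_{s+\epsilon,s}J$, and part (2) from $S_{t,s}J=\lim_nS_{t,s+\epsilon_n}J_nG_n$.

For (3), take a partition $\{t_j\}$ of $[s,t]$ with step $\epsilon$, and alternate $J_\epsilon$ with $S_{t_{j+1},t_j}$. The product lies in $\G(s,t)$. For bounded $u$, the resulting trajectory $u_\epsilon$ is bounded uniformly in $\epsilon$ and satisfies
\[
u_\epsilon(r)=P_{r-s}u+\int_s^rP_{r-r'}f(r',u_\epsilon(r'))\,\d r'
+\epsilon\sum_{t_j<r}P_{r-t_j}\big(g-Vu_\epsilon(t_j)\big)+O(\epsilon).
\]
The exact solution is continuous in $H$, so it satisfies the same identity up to an error $o(1)$ in $H$. Gronwall's lemma gives the convergence.
\end{proof}

\begin{lemma}\label{imp}
\begin{enumerate}
\item Let $g:\R\to\R$ be continuous and odd, and let $V:\R\to[0,\infty)$ be continuous and even with $V(0)=0$. Then $u\mapsto\e^{-V(\sigma_k)}u+g(\sigma_k)$ is an impulse for each $k$. The same holds for bounded pointwise limits of such $g$ and $V$.
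\item Under {\rm(H3)}, $u\mapsto ru$ is an impulse for each $r\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the linear space of all $v\in C^2(\overline D)$ vanishing on $\partial D$ such that $u\mapsto u+rv$ is an impulse for every $r\in\R$. Lemma \ref{calc}(2), with the control $r\sigma_k/\epsilon$ on $[s,s+\epsilon]$, shows that $\sigma_k\in\mathcal D$.

Let $v\in\mathcal D$, $u\in L^\infty$ and $M\gg1$. Start from $u+Mv$ at time $s$, apply a constant force $g_M$, and write the solution as $Mv+y$. As long as $y$ stays bounded,
\[
y_t=\Delta y+(g_M-aM^qv^q)-aqM^{q-1}v^{q-1}y+O(M^{q-2}),
\]
with the error measured in $L^\infty$. Here we used $q\ge3$ to absorb $M(\Delta v+\phi v)$. In the two limits below, Duhamel's formula and Gronwall's lemma show first that $y$ stays bounded, and then that it converges in $H$.

With $g_M=0$ we get $y(s+\theta M^{-q})\to u-a\theta v^q$ for $\theta>0$. Applying this to $\pm v$, Lemma \ref{calc} gives $v^q\in\mathcal D$. So $\mathcal D$ is closed under products of $q$ factors. By Lemma \ref{calc}(3) we may now take $g_M=aM^qv^q$, and then
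\[
y(s+\theta M^{1-q})\to\exp(-aq\theta v^{q-1})\,u .
\]
Thus translation by $v$ and multiplication by $\exp(-v^{q-1})$ are impulses for all $v$ in the uniform closure $\overline{\mathcal D}$ of $\mathcal D$.

The space $\mathcal D$ contains $\sigma_k\,p(\sigma_k^{q-1})$ for every polynomial $p$. Hence $\overline{\mathcal D}$ contains every odd continuous function of $\sigma_k$. Since $V$ is the $(q-1)$-th power of an odd continuous function, (1) follows.

For (2), put $V_n=\sum_{k\le n}\sigma_k^{q-1}$. In the same way, $\overline{\mathcal D}$ contains $\sigma_k(\theta/(V_n+\epsilon))^{1/(q-1)}$. Composing the corresponding multiplications over $k\le n$, we find that multiplication by $\exp(-\theta V_n/(V_n+\epsilon))$ is an impulse. Let $\epsilon\to0$ and then $n\to\infty$. This gives $r=\e^{-\theta}$, and $r=0$ follows by a further limit.
\end{proof}

\subsection{Contracting controls}

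In one dimension we shall pin the solution at the values $\pm R$ on part of the support of the noise. The next lemma deals with the remaining intervals.

\begin{lemma}\label{slide}
Let $u,v$ solve $u_t=u_{xx}+f(t,u)$ on $(0,l)$ for $t\ge s$. Assume that they have the same constant boundary values, taken from $\{-R,0,R\}$ and not both zero, and that $|u(s)|,|v(s)|\le R$. Then
\[
\|u(t)-v(t)\|_\infty\le C\e^{-c(t-s)}\|u(s)-v(s)\|_\infty ,
\]
where $C,c>0$ do not depend on $s,u,v$.
\end{lemma}

\begin{proof}
The solutions stay in $[-R,R]$. We first prove
\begin{equation}\label{sl}
\|u(t)-v(t)\|_\infty\le C\e^{-c(t-s)} .
\end{equation}
By symmetry there are three cases.

\emph{Boundary values $(R,-R)$.} The nonnegative functions $R\mp u$ satisfy $w_t\ge w_{xx}-Cw$ and equal $2R$ at one endpoint. Together with parabolic regularity, this gives for $t\ge s+1$
\[
|u_x|\le C,\qquad R-u\ge cx,\qquad R+u\ge c(l-x),
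\]
and likewise for $v$. Extend $u$ by $R$ to $x<0$. Let $\eta(t)\in[0,l]$ be the least number such that $u(t,x-\eta)\ge v(t,x)$ for all $x\in[0,l]$ and all $\eta\ge\eta(t)$.

Let $t\ge s+1$, $\eta\ge\eta(t)$ and $0<\eta\le l$. On $[\eta,l]$ the difference $u(\cdot,x-\eta)-v(\cdot,x)$ solves a linear equation with bounded coefficient. It is nonnegative at time $t$, and its boundary values are at least $c\eta$. So at time $t+1$ it is at least $c'\eta$, with $c'$ independent of $\eta$. On $[0,\eta]$ it equals $R-v\ge cx$. Decreasing $c'$ if necessary,
\[
u(t+1,x-\eta)-v(t+1,x)\ge c'\min(x,\eta)\qquad\text{on }[0,l].
\]
Let $\eta'\in[(1-\theta)\eta,\eta]$, where $\theta=\min(1/2,c'/(2C))$. For $x\le\eta'$ we have $u(t+1,x-\eta')=R\ge v(t+1,x)$. For $x>\eta'$ we have
\[
u(t+1,x-\eta')-v(t+1,x)\ge c'\eta/2-C\theta\eta\ge0 .
\]
Hence $\eta(t+1)\le(1-\theta)\eta(t)$. Since $v-u\le C\eta(t)$, and $u,v$ can be exchanged, \eqref{sl} follows.

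\emph{Boundary values $(R,0)$.} Odd reflection at $l$ reduces this to the first case.

\emph{Boundary values $(R,R)$.} The solution with boundary values $(R,0)$ and initial value $0$ is at least $c(l-x)$ for $t\ge s+1$. By comparison and the second case, $u\ge c(l-x)-C\e^{-c(t-s)}$. The same holds with $x$ in place of $l-x$. So $u,v\ge c_1>0$ for $t\ge t_1=s+C$. Put $\mu(t)=1+(R/c_1)\exp(-ac_1^{q-1}(t-t_1))$. Then $\mu u$ is a supersolution for $t\ge t_1$, because
\[
\mu'u+a(\mu^q-\mu)u^q\ge u\big(\mu'+ac_1^{q-1}(\mu-1)\big)=0 .
\]
Thus $v\le\mu u$, and in the same way $u\le\mu v$. This proves \eqref{sl}.

Finally, let $u^\pm$ be the solutions with initial values $\pm R$. By \eqref{sl}, the coefficients of the linear equations for $u-v$ and for $u^+-u^-$ differ by at most $C\e^{-c(t-s)}$, which is integrable in time. Comparison gives $|u-v|\le C\|u(s)-v(s)\|_\infty(u^+-u^-)$, and we apply \eqref{sl} once more.
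\end{proof}

\begin{prop}\label{contr}
Assume {\rm(H3)} or {\rm(H3$'$)}. There are $L\ge1$ and maps $F_n\in\G(nL,(n+1)L)$, $n\in\Z$, with values in $\B\cap C(\overline D)$, such that the following hold uniformly in $n$.
\begin{enumerate}
\item[(F1)] $F_n$ extends holomorphically to a complex $\delta$-neighbourhood of $\B$ in $L^\infty$, on which $|F_nu|\le Ce_1$.
\item[(F2)] $\|F_nu-F_nv\|_\infty\le\frac12\|u-v\|_\infty$ for $u,v\in\B$.
\item[(F3)] $DF_n(u)w\asymp\langle w,e_1\rangle e_1$ for $u\in\B$ and $0\le w\in L^\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Under (H3), take $L=1$ and $F_nu=S_{n+1,n}(\frac12\e^{-\Lambda}u)$. The assertions follow from Lemma \ref{imp}(2), \eqref{lin} and \eqref{ker}.

Under (H3$'$), fix a nonzero profile $\sigma$. By Sard's theorem there is $s_0\in(0,\|\sigma\|_\infty)$ such that $\pm s_0$ are regular values of $\sigma$. Put
\begin{equation}\label{om}
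\omega=\{|\sigma|>s_0\},\qquad \chi=1_\omega\sgn\sigma .
\end{equation}
The set $\omega$ is a nonempty finite union of intervals with disjoint closures in $(0,\pi)$. By Lemmas \ref{calc}(3) and \ref{imp}(1), the solution operator of
\[
u_t=u_{xx}+f(t,u)-\kappa1_\omega(u-R\chi)
\]
on $[nL+1,(n+1)L-1]$ belongs to $\G(nL+1,(n+1)L-1)$ for $\kappa>0$ and $L>2$.

As $\kappa\to\infty$, this operator converges to the map $K_n$ which sets $u=R\chi$ on $\omega$ and solves the free equation on each component of $D\setminus\overline\omega$ with the resulting boundary values. To see this, subtract a smooth function which equals $R\chi$ on $\omega$ and vanishes on $\partial D$. By the Feynman--Kac formula, $\exp(t(\Delta-\kappa1_\omega))$ converges strongly for $t>0$ to the Dirichlet heat semigroup of $D\setminus\overline\omega$. For bounded data the solutions are bounded uniformly in $\kappa$, so Duhamel's formula and Gronwall's lemma apply.

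The map $K_n$ preserves $\B$. Like $S_{t,s}$, it is holomorphic and bounded on a complex neighbourhood of $\B$, uniformly in $n$. Define
\[
F_n=S_{(n+1)L,(n+1)L-1}\,K_n\,S_{nL+1,nL}.
\]
Lemma \ref{slide} gives (F2) for large $L$. Fix such an $L$. By \eqref{lin} on the components of $D\setminus\overline\omega$, the operator $DK_n(u)$ is positive and $\langle DK_n(u)e_1,e_1\rangle\asymp1$ for $u\in\B$. Now (F1) and (F3) follow by applying \eqref{lin} and \eqref{ker} to the two outer factors.
\end{proof}

\subsection{An analytic increasing function}

Write $F_{m,n}=F_{m-1}\cdots F_n$. By (F2), $F_{m,n}u$ converges in $L^\infty$ as $n\to-\infty$, uniformly in $u\in H$. Its limit $\bar u_m\in\B$ does not depend on $u$, and $F_m\bar u_m=\bar u_{m+1}$.

\begin{prop}\label{koop}
For each $n\in\Z$ there is a function $\Theta_n$, holomorphic on a complex neighbourhood of $\B$ in $L^\infty$ and real on $\B$, with the following properties for $u\in\B$.
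\begin{enumerate}
\item If $\Theta_n(u)\ne0$, then $\sgn\Theta_n(u)\,(F_{m,n}u-\bar u_m)\ge\delta e_1$ for some $m>n$ and $\delta>0$.
\item $D\Theta_n(u)w\asymp\langle w,e_1\rangle$ for $0\le w\in L^\infty$, uniformly in $u$. In particular, $\Theta_n$ is Lipschitz on $\B$ for the norm of $H$.
\end{enumerate}
\end{prop}

\begin{proof}
By (F1) and Cauchy's estimates, near $\B$ we have
\begin{equation}\label{cau}
|D^2F_m(u)(w,w')|\le C\|w\|_\infty\|w'\|_\infty\,e_1 .
\end{equation}
Together with (F2), this shows that a small convex complex neighbourhood $\B'$ of $\B$ is mapped into itself by every $F_m$, with Lipschitz constant $3/4$. For $u\in\B'$ and $m>n$ put
\[
w_m=F_{m,n}u-\bar u_m,\quad A_m=DF_m(\bar u_m),\quad p_m=DF_{m,n}(\bar u_n)e_1,\quad \pi_m=\langle p_m,e_1\rangle ,
\]
and let $\epsilon_m=(3/4)^{m-n}$. Then $\|w_m\|_\infty\le C\epsilon_m$. By (F3), $p_m\asymp\pi_me_1$ and $\pi_{m+1}\asymp\pi_m$.

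Consider the ratio $\xi_m=w_m/p_m$. By (F1), $\xi_{n+1}$ is bounded uniformly on $\B'$. Taylor's formula, \eqref{cau} and the bound $\|w_m\|_\infty\le C\pi_m\|\xi_m\|_\infty$ give
\begin{equation}\label{rat}
\|\xi_{m+1}-Q_m\xi_m\|_\infty\le C\epsilon_m\|\xi_m\|_\infty,\qquad Q_m\xi:=\frac{A_m(p_m\xi)}{p_{m+1}} .
\end{equation}
We have $Q_m1=1$, and (F3) gives $Q_m\xi\ge c\langle\xi,e_1^2\rangle$ for $\xi\ge0$. So $Q_m$ has norm $1$ on $L^\infty$, and it reduces the oscillation of a real function by the factor $1-c$.

By \eqref{rat}, the $\xi_m$ are therefore bounded, and the oscillations of their real and imaginary parts decay exponentially. Using \eqref{rat} again, $\|\xi_{m+1}-\xi_m\|_\infty$ decays exponentially as well. Hence $\xi_m$ converges in $L^\infty$, uniformly in $u\in\B'$, to a constant $\Theta_n(u)$. This function is holomorphic and satisfies (1).

For (2), let $u\in\B$, $w\ge0$ and $y_m=DF_{m,n}(u)w$. By (F3), for $m>n$ both $y_{m+1}$ and $A_my_m$ are comparable to $\|y_m\|_\infty e_1$. By \eqref{cau}, they differ by at most $C\epsilon_m\|y_m\|_\infty e_1$. Thus
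\[
(1+C\epsilon_m)^{-1}A_my_m\le y_{m+1}\le(1+C\epsilon_m)A_my_m .
\]
Since $y_{n+1}\asymp\langle w,e_1\rangle p_{n+1}$, it follows that $y_m/p_m\asymp\langle w,e_1\rangle$ uniformly in $m$. Finally, $y_m/p_m=D\xi_m(u)w$ converges to $D\Theta_n(u)w$ by Cauchy's estimates.
\end{proof}

\section{Splitting intervals}

\begin{definition}\rm
We call $[s,t]$ a \emph{splitting interval} if there are $G_\pm\in\G(s,t)$ with values in $\B$, and $\delta>0$, such that
\[
G_+u-G_-v\ge\delta e_1\qquad\text{for all }u,v\in H .
\]
\end{definition}

The next lemma describes what happens when no such interval exists.

\begin{lemma}\label{Z}
Assume {\rm(H3)} or {\rm(H3$'$)}, and suppose that there is no splitting interval. Then there are nonempty sets $Z_t\subset H$, $t\in\R$, with the following properties.
\begin{enumerate}
\item[(Z1)] $\bar u_j\in Z_{jL}$ for all $j\in\Z$.
\item[(Z2)] $GZ_s\subset Z_t$ for $G\in\G(s,t)$, and $JZ_t\subset Z_t$ for every impulse $J$.
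\item[(Z3)] The set $\{(t,u):u\in Z_t\}$ is closed in $\R\times H$.
\item[(Z4)] If a real analytic curve in $L^\infty$, defined on an open interval, lies in $Z_t$ on some open subinterval, then it lies entirely in $Z_t$.
\item[(Z5)] For each $u\in Z_t\cap L^\infty$ there is a function $\zeta\asymp e_1$ such that $\langle\zeta,\Gamma'(0)\rangle=0$ for every curve $\Gamma$ in $Z_t$ which is differentiable in $L^\infty$ and has $\Gamma(0)=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t_n=nL-1$ and $\Xi_n=\Theta_n\circ S_{nL,t_n}$. This function is continuous on $H$ and real analytic on all of $L^\infty$. Define
\[
Z_t=\{u\in H:\ \Xi_n(S^h_{t_n,t}u)=0\text{ for all controls $h$ and all $n$ with }t_n>t\}.
\]
Properties (Z3) and (Z4) follow from continuity and analyticity. By continuity, $S^h_{t_n,t}$ may be replaced in the definition by any element of $\G(t,t_n)$. With Lemma \ref{calc}(1), this gives (Z2).

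For (Z5), fix $n$ with $t_n>t$. By \eqref{lin} and Proposition \ref{koop}(2), the derivative of $\Xi_n\circ S_{t_n,t}$ at $u$ in a direction $w\ge0$ is comparable to $\langle w,e_1\rangle$. So this derivative is given by a density $\zeta\asymp e_1$. It annihilates $\Gamma'(0)$, because the function vanishes on $Z_t$.

Suppose that (Z1) fails. Then $\Theta_n(G\bar u_j)\ne0$ for some map $G=S_{nL,t_n}S^h_{t_n,jL}$. By Proposition \ref{koop}(1), there are $m>n$, $\delta>0$ and a choice of sign such that
\[
\pm(F_{m,n}G\bar u_j-\bar u_m)\ge3\delta e_1 .
\]
As $i\to-\infty$, $F_{j,i}u\to\bar u_j$ in $L^\infty$ uniformly in $u\in H$. Moreover, (F3) gives $|F_{m-1}u-F_{m-1}v|\le C\|u-v\|_\infty e_1$ on $\B$. So for $i$ sufficiently negative and all $u,v\in H$,
\[
\pm(F_{m,n}GF_{j,i}u-F_{m,i}v)\ge\delta e_1 .
\]
Thus $[iL,mL]$ is a splitting interval, a contradiction. By (Z1) and (Z2), no $Z_t$ is empty.
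\end{proof}

We denote the flow of the scalar equation $\dot r=-r^q$ by
\[
\Phi_\theta(r)=r\big(1+(q-1)\theta r^{q-1}\big)^{-1/(q-1)} .
\]
It is analytic in $(\theta,r)$ wherever $1+(q-1)\theta r^{q-1}>0$.

\subsection{Noise acting almost everywhere}

\begin{theorem}\label{splitA}
Assume {\rm(H3)}. If the noise has no odd symmetry, then there is a splitting interval.
\end{theorem}

\begin{proof}
Suppose that there is none. If $u\in Z_t\cap L^\infty$, then $ru\in Z_t$ for $r\in[0,1]$ by Lemma \ref{imp}(2). By (Z4), this holds for all $r\in\R$. In particular, the set
\[
Z=L^\infty\cap\bigcap_{t\in\R}Z_t
\]
contains $0$. By (Z3), the bounded elements of its closure $\overline Z$ in $H$ belong to $Z$.

Let $u\in Z$, $r>0$ and $s<t$. Then $r^{-1}S_{t,s}(ru)\in Z_t$. As a function of $t$, this solves the free equation with $ar^{q-1}$ in place of $a$. As $r\to0$, it converges to $\exp(\int_s^t\phi)P_{t-s}u$. As $r\to\infty$ with $t=s+\theta r^{1-q}/a$, it converges in $H$ to $\Phi_\theta(u)$. Both limits follow from Duhamel's formula and Gronwall's lemma. Since the times are arbitrary, (Z3) yields
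\begin{equation}\label{sep}
P_\tau Z\subset Z,\qquad \Phi_\theta(Z)\subset Z\qquad\text{for all }\tau,\theta\ge0 .
\end{equation}

Now consider
\[
E=\{v\in H:\ u+rv\in\overline Z\text{ for all }u\in\overline Z,\ r\in\R\}.
\]
This is a closed subspace, and membership needs only to be tested on $u\in Z$. It contains all $\sigma_k$ by Lemma \ref{imp}(1). We claim that it is invariant.

Let $v\in E$, $u\in Z$, $r\in\R$ and $\tau>0$. For $\tau'>\tau$, \eqref{sep} gives
\[
P_{\tau'}u+rP_\tau v=P_\tau(P_{\tau'-\tau}u+rv)\in Z .
\]
The left side is a real analytic function of $\tau'\in(0,\infty)$ with values in $L^\infty$. By (Z4), it belongs to $Z$ for all $\tau'>0$. Letting $\tau'\to0$, we get $P_\tau v\in E$.

Next let $v\in E\cap L^\infty$ and $u\in Z$. By \eqref{sep}, $\Phi_{\theta M^{-q}}(u+Mv)-Mv\in Z$. As $M\to\infty$, this converges to $u-\theta v^q$. Using $\pm v$, we get $v^q\in E$.

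Thus $E_\sigma\subset E$, and so $e_1\in E$. Then $re_1\in Z_0$ for all $r\in\R$, which contradicts (Z5) at $u=0$.
\end{proof}

\subsection{Arbitrary noise on an interval}

\begin{theorem}\label{splitB}
Assume {\rm(H3$'$)}. If $\nu_\sigma=1$, then there is a splitting interval.
\end{theorem}

\begin{proof}
Suppose that there is none. Let $\sigma,s_0,\omega,\chi$ be as in \eqref{om}. Replacing $\sigma$ by $-\sigma$ if necessary, we assume that $\max\sigma>s_0$.

\emph{Step 1: the nonlinear flow on $\omega$.} Let $\Psi_\theta u$ be equal to $\Phi_\theta(u)$ on $\omega$ and to $u$ elsewhere. We claim that
\begin{equation}\label{psi}
\Psi_\theta u\in Z_t\quad\text{if }u\in Z_t\cap L^\infty\text{ and }1+(q-1)\theta\|u\|_{L^\infty(\omega)}^{q-1}>0 .
\end{equation}
Choose a smooth even function $V_0$ with $0\le V_0\le1$ and $V_0(0)=0$, which equals $1$ exactly outside $(-s_0,s_0)$. Put $V=V_0(\sigma)$. By Lemma \ref{imp}(1) and (Z4), multiplication by $\e^{rV}$ preserves each set $Z_{t'}\cap L^\infty$ for every $r\in\R$. Hence
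\[
y(t')=\e^{-rV}S_{t',t}(\e^{rV}u)\in Z_{t'}\qquad\text{for }t'\ge t .
\]
This function solves
\[
y_{t'}=\mathcal L_ry+\phi y-a\e^{(q-1)rV}y^q,\qquad
\mathcal L_ry=y_{xx}+2rV'y_x+(rV''+r^2V'^2)y .
\]
Let $r\to\infty$ and consider times $0\le t'-t\le\tau_r:=\theta\e^{-(q-1)r}/a$, with $\theta\ge0$. Note that $r^2\tau_r\to0$, so $y$ stays bounded by the maximum principle. We have $\langle\mathcal L_rv,v\rangle\le Cr^2\|v\|_H^2$, and $\|\mathcal L_rv\|_H=O(r^2)$ for each $v\in C_c^2(D)$. Therefore $\e^{\tau\mathcal L_r}\to I$ strongly in $H$, uniformly in $\tau\le\tau_r$. Also $\e^{(q-1)r(V-1)}\to1_\omega$ boundedly and almost everywhere.

Duhamel's formula and Gronwall's lemma now give $y(t+\tau_r)\to\Psi_\theta u$ in $H$. So \eqref{psi} holds for $\theta\ge0$ by (Z3), and for the remaining $\theta$ by (Z4).

\emph{Step 2: opposite points.} Let $u\in Z_t\cap C(\overline D)$. We claim that for every $x$ with $\sigma(x)>s_0$ there is $x'\in D$ with
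\begin{equation}\label{opp}
\sigma(x')=-\sigma(x),\qquad u(x')=-u(x).
\end{equation}
Let $g$ be odd, continuous and zero on $[-s_0,s_0]$. Let $b\in\R$ and $\theta>0$. By \eqref{psi} and Lemma \ref{imp}(1), the curve
\[
\Gamma(r)=\Psi_{-\theta}\big(\Psi_\theta(u+b\chi)+rg(\sigma)\big)-b\chi
\]
lies in $Z_t$ for small $|r|$, and $\Gamma(0)=u$. Since $\Phi_\theta'(r)=(1+(q-1)\theta r^{q-1})^{-q/(q-1)}$, property (Z5) gives
\[
\int_D\zeta\,g(\sigma)\big(1+(q-1)\theta(\chi u+b)^{q-1}\big)^{q/(q-1)}\d x=0 .
\]
Here we used that $q-1$ is even and $\chi=\pm1$ on $\omega$. The function $\zeta$ does not depend on $g,b,\theta$.

Expand in powers of $\theta$. No binomial coefficient vanishes, because $q/(q-1)$ is not an integer. Expanding next in powers of $b$, we obtain $\int\zeta g(\sigma)(\chi u)^j\d x=0$ for all $j\ge0$. Hence
\[
\int_D\zeta\,g(\sigma)\,p(\chi u)\,\d x=0\qquad\text{for every continuous }p .
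\]
Suppose that \eqref{opp} has no solution. Take $g|_{(0,\infty)}$ and $p$ to be narrow nonnegative bumps at $\sigma(x)$ and $u(x)$. By compactness, the integrand then vanishes on $\{\sigma<0\}$. It is nonnegative elsewhere and positive near $x$, a contradiction.

\emph{Step 3: a global symmetry.} Choose $s_1\in(s_0,\max\sigma)$ such that $\pm s_1$ are regular values of $\sigma$, and a small compact interval $I$ around a point where $\sigma=s_1$. For $x\in I$, the solutions $x'$ of $\sigma(x')=-\sigma(x)$ are $T_1(x),\dots,T_N(x)$, where the maps $T_j:I\to(0,\pi)$ are $C^2$ and $T_j'\ne0$.

Let $u_0\in Z_0\cap C(\overline D)$ vanish on $\partial D$ and satisfy $\|u_0\|_\infty>R$. We claim that
\begin{equation}\label{cover}
u_0\in E_\nu\qquad\text{for some }\nu\ge2 .
\end{equation}
Put $u(t)=S_{t,0}u_0\in Z_t$, and extend it to an odd $2\pi$-periodic solution on $\R$. For $t>0$ it is real analytic in $x$. Indeed, $u(t,x+\xi t)$ solves the equation with the additional term $\xi u_x$, and by Picard iteration this solution is analytic in the parameter $\xi$ (the parameter trick of \cite{An}).

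Let $\epsilon>0$ be so small that $\|u(t)\|_\infty>R$ on $[0,\epsilon]$. By Step 2, the finitely many relatively closed sets $\{(t,x):u(t,x)=-u(t,T_jx)\}$ cover $(0,\epsilon)\times I$. So for some $T=T_j$,
\[
u(t,x)=-u(t,Tx)\qquad\text{on an open rectangle }I_1\times I_2\subset(0,\epsilon)\times I .
\]
Since $f$ is odd in $u$, the equation gives $u_{xx}(t,x)=-u_{xx}(t,Tx)$ on this rectangle. Differentiating the previous identity twice in $x$, we get
\begin{equation}\label{ode}
(1-T'^2)\,u_{xx}=\frac{T''}{T'}\,u_x\qquad\text{on }I_1\times I_2 .
\end{equation}

Suppose that $T'^2\ne1$ somewhere in $I_2$. By \eqref{ode}, the functions $u_x(t,\cdot)$, $t\in I_1$, are proportional to one another on a subinterval, and hence on $\R$. As $u(t,0)=0$, we can write $u(t,x)=\rho(t)v(x)$ for $t\in I_1$, with $\rho$ Lipschitz and nowhere zero. For almost every $t\in I_1$,
\[
(\rho'/\rho-\phi)\,v=v''-a\rho^{q-1}v^q .
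\]
If $\rho$ is not constant, subtracting these identities at two times shows that $v^q$ is a multiple of $v$. This is impossible for a nonzero continuous function with $v(0)=0$. If $\rho$ is constant, evaluating at a maximum point of $|v|$ gives $a\|u(t)\|_\infty^{q-1}\le\Lambda$, which contradicts $\|u(t)\|_\infty>R$.

Hence on $I_2$ either $Tx=\ell-x$ with $0<\ell<2\pi$, or $Tx=x+\ell$ with $0<|\ell|<\pi$. The bounds hold because $x$ and $Tx$ are distinct points of $(0,\pi)$. For $t\in I_1$, analyticity extends $u(t,x)=-u(t,Tx)$ to all $x\in\R$. In the first case the odd function $u(t,\cdot)$ has period $\ell$, and in the second it has period $2|\ell|$. In both cases its least period is $2\pi/\nu$ with $\nu\ge2$.

Letting $\epsilon\to0$, we obtain $t_i\to0$ and $\nu_i\ge2$ with $u(t_i)\in E_{\nu_i}$. If $\nu_i\to\infty$, all Fourier coefficients of $u_0$ vanish, which is false. So $\{\nu_i\}$ has a constant subsequence, and \eqref{cover} follows.

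\emph{Step 4: conclusion.} Since $\nu_\sigma=1$, finitely many profiles span a space $N_0$ which is contained in no $E_\nu$ with $\nu\ge2$. By (Z1) and (Z2), $\bar u_0+N_0\subset Z_0$. By \eqref{cover}, the nonempty open set $\{v\in N_0:\|\bar u_0+v\|_\infty>R\}$ is covered by the countably many affine subspaces $\{v\in N_0:\bar u_0+v\in E_\nu\}$, $\nu\ge2$. One of them must be all of $N_0$. Then $N_0\subset E_\nu$, a contradiction.
\end{proof}

\section{Stability and recurrent solutions}

In this section we assume that either (H3) holds and the noise has no odd symmetry, or (H3$'$) holds and $\nu_\sigma=1$. By Theorems \ref{splitA} and \ref{splitB}, every $\phi$ with $|\phi|\le\Lambda$ then has a splitting interval. The constants below depend on the coefficients $\phi,b_k$ only through $\Lambda$ and the numbers $\underline b_k$.

\subsection{Exponential stability}

For bounded measurable $F:H\to\R$, write $\mathcal P_{s,t}F(u)=EF(X(t,s,u))$. If $F$ is increasing for the pointwise order, so is $\mathcal P_{s,t}F$.

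\begin{lemma}\label{df}
There are $T,\delta_0>0$ such that $\osc\mathcal P_{s,s+2T}F\le(1-\delta_0)\osc F$ for all $s\in\R$ and all bounded measurable increasing $F$.
\end{lemma}

\begin{proof}
Fix $\phi_0$ with $|\phi_0|\le\Lambda$, and a splitting interval $[s,t]$ for $\phi_0$ with maps $G_\pm$. By \eqref{lin}, there is $\delta>0$ with
\[
S_{t+1,t}G_+u-S_{t+1,t}G_-v\ge\delta e_1\qquad\text{for all }u,v\in H .
\]
Consider solutions $y_\pm$ of
\[
y_t=\Delta y+f(\cdot,y+z)+h_\pm
\]
with arbitrary initial values at a time not later than $s-1$. Here $|\phi|\le\Lambda$, $\|z\|_\infty\le1$, and the controls $h_\pm$ vanish outside $[s,t]$. By \eqref{down} and smoothing, $y_\pm(s)$ lie in a fixed set $\mathcal C$ which is compact in $H$ and bounded in $L^\infty$. Also by \eqref{down}, $y_\pm$ are bounded on $[t+1,t+2]$ by a constant which does not depend on $h_\pm$.

Given $\epsilon>0$, choose $h_\pm$ so that $S^{h_\pm}_{t,s}$ is sufficiently close to $G_\pm$ on $\mathcal C$. Then there are $\eta\in(0,1)$ and a weak$^*$ neighbourhood $\mathcal U$ of $\phi_0$ such that
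\[
\|y_\pm(t+1)-S_{t+1,t}G_\pm y_\pm(s)\|_H\le\epsilon\qquad\text{if }\phi\in\mathcal U,\ \|z\|_\infty\le\eta ,
\]
where $S$ refers to $\phi_0$. Indeed, Duhamel's formula and Gronwall's lemma show that $y_\pm(t+1)$ depends continuously on $y_\pm(s)\in\mathcal C$, on $z$, and on $\phi$ in the weak$^*$ topology. Apply \eqref{lin} and \eqref{ker} to $y_+-y_-$ on $[t+1,t+2]$. For small $\epsilon$ we get
\[
y_+(t+2)-y_-(t+2)\ge(c\delta-C\epsilon)e_1\ge0 .
\]
This order persists at all later times.

Finitely many such neighbourhoods cover the weak$^*$ compact ball $\{|\phi|\le\Lambda\}$. Let $\eta$ be the least of the corresponding radii, and let $[-T,T]$ contain all the corresponding intervals $[s-1,t+2]$. Since (H1) is invariant under time shifts, it suffices to prove the lemma on $[-T,T]$.

Let $\mathcal A$ be the event that $|z_{-T}|\le\eta$ on $[-T,T]\times\overline D$. By \eqref{conv}, a fixed compact set of continuous functions carries half of the law of $z_{-T}$. Cover it by finitely many balls of radius $\eta$. By Anderson's inequality, a centred ball has at least as much mass under a centred Gaussian law as any of its translates. Hence $P(\mathcal A)\ge p>0$, uniformly in the $b_k$.

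Let $h_\pm$ be the controls selected for $\phi$, and let $X^\pm$ solve \eqref{main} with the additional force $h_\pm$. On $\mathcal A$ we have $X^+(T,-T,u)\ge X^-(T,-T,v)$ for all $u,v$. So for increasing $F$ with values in $[0,1]$,
\[
p\le EF(X^+(T,-T,u))+E\big(1-F(X^-(T,-T,v))\big).
\]
Adding $h_\pm$ amounts to a Cameron--Martin shift of finitely many $\beta_k$. Its norm is uniformly bounded, since $|b_k|\ge\underline b_k$. By the Cameron--Martin formula and the Cauchy--Schwarz inequality,
\[
p\le C\big(\mathcal P_{-T,T}F(u)\big)^{1/2}+C\big(1-\mathcal P_{-T,T}F(v)\big)^{1/2}.
\]
Therefore $\mathcal P_{-T,T}F(v)-\mathcal P_{-T,T}F(u)\le1-p^2/(2C^2)$ for all $u,v$.
\end{proof}

\begin{theorem}\label{stab}
There are $C,\gamma>0$ such that for all $t\ge s+1$,
\begin{equation}\label{sync}
E\sup_{u,v\in H}\|X(t,s,u)-X(t,s,v)\|_\infty^2\le C\e^{-\gamma(t-s)} .
\end{equation}
\end{theorem}

\begin{proof}
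By \eqref{conv} and \eqref{down}, all moments of $\sup_u\|X(t,s,u)\|_\infty$ are bounded uniformly in $t\ge s+1$. So we may assume $t\ge s+3$.

At time $s+1$ all solutions lie between $-\varrho$ and $\varrho$, where $\varrho$ is a random constant independent of the later noise. Afterwards they lie between the solutions $X(\cdot,s+1,\pm\varrho)$. Let $w\ge0$ be the difference of these two solutions. The function $F(u)=E\langle X(t-1,t-2,u),e_1\rangle$ is increasing, and it is bounded uniformly in $t$. The Markov property and Lemma \ref{df} give
\[
E\langle w(t-1),e_1\rangle\le\osc\mathcal P_{s+1,t-2}F\le C\e^{-2\gamma(t-s)}
\]
for some $\gamma>0$. By \eqref{lin} and \eqref{ker}, $\|w(t)\|_\infty\le C\langle w(t-1),e_1\rangle$. Finally,
\[
E\|w(t)\|_\infty^2\le\big(E\|w(t)\|_\infty\big)^{1/2}\big(E\|w(t)\|_\infty^3\big)^{1/2}\le C\e^{-\gamma(t-s)}.\qedhere
\]
\end{proof}

\subsection{Recurrent solutions}

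\begin{theorem}\label{rec}
Equation \eqref{main} has exactly one solution $X$ on $\R$. It satisfies $\sup_tE\|X(t)\|_\infty^2<\infty$ and
\[
E\sup_{u\in H}\|X(t,s,u)-X(t)\|^2_\infty\le C\e^{-\gamma(t-s)},\qquad t\ge s+1 .
\]
If $\phi$ and all $b_k$ are constant, then $X$ is stationary and its marginal law is the only invariant measure. If they are $T$-periodic (respectively, almost periodic, almost automorphic), then so is $X$ in distribution.
\end{theorem}

\begin{proof}
By \eqref{sync} and the flow property, $X(t,-n,0)$ is a Cauchy sequence in mean square. Since the solution map is Lipschitz, the convergence is locally uniform in $t$, and the limit $X$ satisfies $X(t)=X(t,s,X(s))$. The moment bound follows from \eqref{conv} and \eqref{down}. The stated estimate follows from \eqref{sync}, and letting $s\to-\infty$ in it gives uniqueness.

Write $\mathbf c=(\phi,(b_k))$. Let $X^{\mathbf c}$ be the solution on $\R$ with these coefficients, and let $\mu(\mathbf c)$ be its law on $C(\R,H)$. By construction, the law of $X^{\mathbf c}(\tau+\cdot)$ is $\mu(\mathbf c(\tau+\cdot))$. This settles the stationary and periodic cases. Uniqueness of the invariant measure follows from the estimate.

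Suppose that $\mathbf c_n\to\mathbf c$ pointwise in each component, with the same constants in (H1). We claim that $\mu(\mathbf c_n)\to\mu(\mathbf c)$. For $m\ge T+1$ we have, uniformly in the coefficients,
\[
E\sup_{|t|\le T}\|X^{\mathbf c}(t)-X^{\mathbf c}(t,-m,0)\|_H^2\le C_T\e^{-\gamma m}.
\]
By \cite[Theorem 3.1]{CL}, solutions of a Cauchy problem converge in mean square, uniformly on bounded time intervals, when the coefficients converge pointwise and satisfy the variational conditions with common constants. That theorem does not require strict monotonicity, so it applies to $X^{\mathbf c_n}(\cdot,-m,0)$. The claim follows.

The criteria of Section 2.1 for almost periodicity and almost automorphy involve only pointwise limits of translates. A diagonal argument gives subsequences which work for all components of $\mathbf c$ at once. By the claim, they also work for the continuous map $\tau\mapsto\mu(\mathbf c(\tau+\cdot))$.
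\end{proof}

\section{Necessity of the conditions}

In the two propositions of this section, $b_k\equiv1$ and $\phi\equiv\lambda$. The Markov semigroup is Feller. By \eqref{conv}, \eqref{down} and smoothing, the laws of $X(t,0,u)$, $t\ge1$, are tight in $H$. So their time averages have limit points, and these are invariant measures.

\begin{prop}\label{nec}
Suppose that the noise has an odd symmetry, and let $\lambda\in(\lambda_1,\lambda_2)$. For all sufficiently small $a>0$, equation \eqref{main} has more than one invariant measure.
\end{prop}

\begin{proof}
Let $Y(t)=X(t,0,0)$ and $w(t)=X(t,0,e_1)-Y(t)$. The stochastic convolution takes values in $E_\sigma\cap L^\infty$. By Picard iteration in \eqref{path}, so does $Y$. Hence $Y\perp e_1$ by Lemma \ref{sym}, and $\|\nabla Y\|_H^2\ge\lambda_2\|Y\|_H^2$. It\^o's formula for $\|Y\|_H^2$ gives
\[
\frac{2a}T\int_0^TE\int_DY^{q+1}\,\d x\,\d t\le\sum_k\|\sigma_k\|_H^2 .
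\]
By H\"older's inequality, with $C$ independent of $a$ and $T$,
\begin{equation}\label{sm}
\frac aT\int_0^TE\langle Y^{q-1},e_1^2\rangle\,\d t\le Ca^{2/(q+1)} .
\end{equation}

By \eqref{lin}, almost surely $w\asymp e_1$ on bounded time intervals. So $e_1^2/w\in H_0^1$, and
\[
\Big\langle\Delta w,\frac{e_1^2}w\Big\rangle
=\Big\|\nabla e_1-\frac{e_1}w\nabla w\Big\|_H^2-\|\nabla e_1\|_H^2\ge-\lambda_1 .
\]
Testing the equation for $w$ with $e_1^2/w$, we obtain
\[
\frac{\d}{\d t}\Big\langle\log\frac w{e_1},e_1^2\Big\rangle
\ge\lambda-\lambda_1-Ca\langle Y^{q-1}+w^{q-1},e_1^2\rangle .
\]
The function being differentiated vanishes at $t=0$. It is at most $\langle w,e_1\rangle$, whose expectation is bounded in time.

Suppose that the invariant measure is unique. The time averages of the laws of $Y$ and of $Y+w$ then have the same limit. All moments of the supremum norms are bounded in time, so $T^{-1}\int_0^TE\langle w,e_1\rangle\d t\to0$, and hence $T^{-1}\int_0^TE\langle w^{q-1},e_1^2\rangle\d t\to0$. Averaging the differential inequality and using \eqref{sm}, we get $\lambda-\lambda_1\le Ca^{2/(q+1)}$. This fails for small $a$.
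\end{proof}

We can now state the full characterization.

\begin{theorem}\label{equiv}
Let $q\ge3$ be odd. Suppose that the profiles satisfy {\rm(H2)} and one of {\rm(H3)}, {\rm(H3$'$)}. Then the following statements are equivalent.
\begin{enumerate}
\item The noise has no odd symmetry.
\item For every $a>0$ and all $\phi,b_k$ satisfying {\rm(H1)}, with any $\Lambda$, the estimate \eqref{sync} and the conclusions of Theorem \ref{rec} hold.
\item For every $a>0$ and every constant $\phi$, equation \eqref{main} with $b_k\equiv1$ has exactly one invariant measure.
\end{enumerate}
Under {\rm(H3$'$)} they are also equivalent to $\nu_\sigma=1$.
\end{theorem}

\begin{proof}
Under (H3), (1) implies (2) by Theorems \ref{stab} and \ref{rec}. Under (H3$'$), (1) implies $\nu_\sigma=1$ by Section 2.3, and this implies (2) by the same theorems. Statement (2) contains (3). Finally, (3) implies (1) by Proposition \ref{nec}.
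\end{proof}

The next result shows that (H3) cannot simply be dropped when $d\ge2$. The proof uses a barrier of Keller--Osserman type.

\begin{prop}\label{local}
Let $d\ge2$ and let $K\subset D$ be a closed ball. There is $\lambda_0$ such that \eqref{main} has more than one invariant measure for all $\lambda\ge\lambda_0$, all $a>0$ and all profiles supported in $K$.
\end{prop}

\begin{proof}
Say $K=\{|x|\le r_0\}$, and choose $r_1>r_0$ with $\{|x|\le r_1\}\subset D$. Put $\rho_0=\sqrt\lambda\,r_1$ and $U(v)=v^2/2-v^{q+1}/(q+1)$. The maximum of $U$ is $U_*=U(\pm1)$. Let $v(\rho)$ solve
\[
v''+\frac{d-1}\rho v'+v-v^q=0,\qquad v(\rho_0)=0,\quad v'(\rho_0)=\sqrt{2U_*}.
\]
The energy $\mathcal E=v'^2/2+U(v)$ satisfies $\mathcal E'=-(d-1)v'^2/\rho$. For large $\rho_0$, the function $v$ is $C^1$-close on $[\rho_0-1,\rho_0+1]$ to the increasing heteroclinic solution of $v''+v-v^q=0$. Hence $\mathcal E\ge U_*+c/\rho_0$ for $\rho\le\rho_0-1$, and $\mathcal E\le U_*-c/\rho_0$ for $\rho\ge\rho_0+1$.

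On the left we have $v'\ge(2c/\rho_0+2U_*-2U(v))^{1/2}$. So $v\to-\infty$ at some point $\rho_-\ge\rho_0-C\rho_0^{1/2}$. On the right we have $|v|\le1-c\rho_0^{-1/2}$. Sturm's comparison theorem, applied to $\rho^{(d-1)/2}v$, shows that the next zero $\rho_+$ of $v$ satisfies $\rho_+\le\rho_0+C\rho_0^{1/4}$.

For large $\lambda$, the closure of the annulus $\{\rho_-<\sqrt\lambda|x|<\rho_+\}$ therefore lies in $D\setminus K$. Let $W=(\lambda/a)^{1/(q-1)}v(\sqrt\lambda|x|)$ on this annulus, and $W=0$ where $\sqrt\lambda|x|\ge\rho_+$. Then $W$ is a stationary weak subsolution of the deterministic equation in $D'=D\cap\{\sqrt\lambda|x|>\rho_-\}$, and $W\to-\infty$ on the inner boundary.

The noise vanishes in $D'$. By comparison, the solution of \eqref{main} starting from the constant $(\lambda/a)^{1/(q-1)}$ stays above $W$ in $D'$. So some invariant measure is carried by functions which are positive on the nonempty open set $\{W>0\}$. Its image under $u\mapsto-u$ is a different invariant measure.
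\end{proof}

\section{Applications}

We apply Theorem \ref{equiv} to equations driven by one Brownian motion $\beta$. Let $\sigma\ne0$ satisfy (H2).

\subsection{The Chafee--Infante equation}

Consider
\begin{equation}\label{ci}
\d X=\big(X_{xx}-aX^3+\phi(t)X\big)\d t+\sigma\,\d\beta(t)\qquad\text{on }(0,\pi).
\end{equation}

\begin{theorem}
Suppose that one of the following holds.
\begin{enumerate}
\item $\sigma$ is supported in $[0,\pi/2]$ or in $[\pi/2,\pi]$.
\item $\sigma=\sum_{n\in\mathcal N}c_n\sin nx$, where $\mathcal N$ is finite, all $c_n\ne0$ and $\gcd\mathcal N=1$.
\end{enumerate}
Then for every $a>0$ and every bounded measurable $\phi$, equation \eqref{ci} has a unique solution on $\R$. It attracts all solutions exponentially in square mean, uniformly in the initial value. It is $T$-periodic (respectively, almost periodic, almost automorphic) in distribution if $\phi$ is. If $\gcd\mathcal N\ge2$ in {\rm(2)}, uniqueness of the invariant measure fails for each constant $\phi\in(1,4)$ and all small $a$.
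\end{theorem}

\begin{proof}
A function in $E_\nu$ is odd about every point $j\pi/\nu$. So it is zero if it vanishes on the first or the last interval of length $\pi/\nu$. Hence $\nu_\sigma=1$ in case (1). In case (2), $\nu_\sigma=\gcd\mathcal N$. Apply Theorem \ref{equiv} and Proposition \ref{nec}.
\end{proof}

\begin{remark}\rm
Thus $\sigma=\sin2x+\sin3x$ gives a unique recurrent solution however many unstable modes there are, although it does not force the principal mode. The profile $\sigma=\sin2x+\sin4x$ can fail with only one unstable mode.
\end{remark}

\subsection{The Allen--Cahn equation in any dimension}

Consider
\begin{equation}\label{ac}
\d X=\big(\Delta X-aX^3+\phi(t)X\big)\d t+\sigma\,\d\beta(t)\qquad\text{on }D\subset\R^d .
\end{equation}

\begin{theorem}
\begin{enumerate}
\item Suppose that $\sigma\ne0$ almost everywhere. If $\max\sigma\ne-\min\sigma$, or if $\langle\sigma^{2n+1},e_1\rangle\ne0$ for some $n\ge0$, then the conclusions of Theorems \ref{stab} and \ref{rec} hold for \eqref{ac}, for every $a>0$ and every bounded measurable $\phi$.
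\item Let $D$ be the unit disc, and let $\sigma=J_l(jr)\cos l\vartheta$ in polar coordinates, where $j$ is a positive zero of the Bessel function $J_l$. Then these conclusions hold for all $a$ and $\phi$ if and only if $l=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{sym}, an odd symmetry forces $\max\sigma=-\min\sigma$ and $\langle\sigma^{2n+1},e_1\rangle=0$ for all $n$. So (1) follows from Theorem \ref{equiv}.

In (2), the eigenfunction $\sigma$ is real analytic, so (H3) holds. If $l=0$, then $\max\sigma=1>-\min\sigma$, and (1) applies. If $l\ge1$, then $\sigma$ is odd under the reflection in a nodal diameter. The functions with this property form an invariant subspace which does not contain $e_1$, so the noise has an odd symmetry.
\end{proof}

\end{document}
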